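\documentclass[a4paper,onecolumn]{revtex4}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{{\rm id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{\Large\sc Strict Area Laws for the Fixed Points\\ of Rapidly Mixing Quantum Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

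\begin{abstract}
We study the mutual information between a region and its complement in the stationary state of a rapidly mixing lattice system. Brand\~ao, Cubitt, Lucia, Michalakis and P\'erez-Garc\'ia proved an area law with a logarithmic correction when the fixed point is pure or the generator is frustration free, and they asked whether the correction is necessary. We show that it is not: a strict area law holds in every dimension, for bulk regions of any shape.

We then drop purity and frustration freeness and assume rapid mixing in the diamond norm. In this case the area law holds up to a factor $2^{O(\log^* n)}$, where $n$ is the size of the region and $\log^*$ is the iterated logarithm. A classical Markov chain shows that in discrete time a factor of order $\log^* n$ does occur.
\end{abstract}
\maketitle

\section{Introduction}

A lattice system which is coupled to a memoryless environment typically relaxes to a stationary state. This state may be thermal, it may be far from equilibrium, or it may be an entangled pure state which the coupling was designed to prepare \cite{VWC,Kraus}. Thermal states of local Hamiltonians obey the \emph{area law}
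\begin{equation}
I(A:\Lambda\setminus A)\leq\kappa\,|\partial A|,\label{eq:target}
\end{equation}
which bounds the mutual information between a region $A$ and the rest of the system $\Lambda$ by the size of their interface \cite{WVHC}. Here $\kappa$ depends neither on $A$ nor on $\Lambda$. The proof rests on the variational principle for the free energy, which has no counterpart for general stationary states.

In this paper we ask to what extent fast convergence can take the place of that principle. A local evolution creates correlations across an interface at a rate of order $|\partial A|$. For a \emph{rapidly mixing} process, which converges in time $O(\log|\Lambda|)$, one therefore expects Eq.~\eqref{eq:target} with $\kappa\sim\log|\Lambda|$. A bound of this type was derived by Kastoryano and Eisert from a logarithmic Sobolev inequality \cite{KE}. Brand\~ao, Cubitt, Lucia, Michalakis and P\'erez-Garc\'ia \cite{BCLMP} removed the dependence on $\Lambda$ and obtained $\kappa\sim\log|A|$, provided that the fixed point is pure or the generator is frustration free. They left two problems open. The first is whether their logarithm is attained by some system or is an artefact of the proof. The second is their conjecture that rapid mixing implies an area law without either additional assumption.

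As far as we know, the bound of \cite{BCLMP} has not been improved since. Strict area laws are known in one dimension, for pure states with exponentially decaying correlations \cite{BH,Cho} and for a class of gapped generators with detailed balance \cite{FGA}. For ground states of gapped Hamiltonians they are known in one dimension \cite{Hastings}, and a recent preprint treats two dimensions \cite{OpenAI}. Rosa-Ruiz, Scandi, Capel and Alhambra \cite{RSCA} have derived the decay of mutual and conditional mutual information from rapid mixing, with prefactors that grow with the sizes of both regions involved.

Our starting point is the perturbation theory of Szehr and Wolf \cite{SW}. They bound the effect of a change of the generator by an integral of contraction coefficients, using that the perturbation has traceless output, and conclude that it only matters for the duration of the mixing time. Cubitt et al.\ \cite{CLMP} proved a stability theorem in this spirit for local observables. In Sec.~\ref{sec:stab} we apply the idea to the perturbation which cuts a small region out of the lattice. The outcome is that such a region is nearly independent of everything at a logarithmic distance, however large the lattice is.

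Used once, this estimate reproduces the logarithm. In Sec.~\ref{sec:area} we use it on all length scales. Thm.~\ref{thm:strict} establishes Eq.~\eqref{eq:target} for pure fixed points and for frustration free generators, which settles the first problem. Thm.~\ref{thm:star} proves the conjectured area law, with a correction far smaller than a logarithm, when rapid mixing is understood in the diamond norm. We do not settle the conjecture under trace norm mixing alone. Thm.~\ref{thm:example} shows that in discrete time the remaining correction cannot be replaced by a constant.

\section{Preliminaries}

\subsection{Lattices and local evolutions}

Each site of $\Z^D$ carries the Hilbert space $\mathbb{C}^d$, and distances refer to the graph metric. We write $X^{+r}$ for the set of sites at distance at most $r$ from $X$, and $\partial X$ for the set of edges with exactly one end in $X$. A \emph{ball} is a set $\Lambda=\{x\}^{+n}$. The \emph{depth} of a site in $\Lambda$ is its distance from $\Z^D\setminus\Lambda$. The union of disjoint sets is written $XY$, and $\pi_X$ is the maximally mixed state on $X$. Logarithms are to base two, and $\log^*n$ is the number of times $\log$ has to be applied to $n$ to obtain a number which is at most one. The trace norm is $\|\cdot\|_1$ and the diamond norm of a linear map is $\|\cT\|_\diamond:=\sup_k\|\cT\otimes\id_k\|_{1\to1}$.

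A \emph{Lindbladian} is the generator of a semigroup of quantum channels. Any two Lindbladians satisfy Duhamel's formula
\begin{equation}
e^{t\cL}-e^{t\cL'}=\int_0^te^{(t-u)\cL}(\cL-\cL')e^{u\cL'}\,{\rm d}u,\label{eq:duhamel}
\end{equation}
so that in particular $\|e^{t\cL}-e^{t\cL'}\|_\diamond\leq t\|\cL-\cL'\|_\diamond$.

We work with the \emph{uniform families} of \cite{CLMP,BCLMP}, with finite range or exponentially decaying interactions. For each finite $Z\subset\Z^D$ there is a Lindbladian $\cM_Z$ acting on $Z$, and for some $\mu,v>0$
\begin{equation}
\sup_x\sum_{Z\ni x}\|\cM_Z\|_\diamond\,|Z|\,e^{\mu\diam Z}\leq v.\label{eq:local}
\end{equation}
Put $\cM^U:=\sum_{Z\subseteq U}\cM_Z$. The generator on a ball $\Lambda$ is $\cL^\Lambda:=\cM^\Lambda+\sum_{k\geq1}\cB^\Lambda_k$, where the boundary term $\cB_k^\Lambda$ is a Lindbladian on the sites of depth at most $k$. With the obvious notation for partial sums we require
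\begin{equation}
\|\cB^\Lambda_{>s}\|_\diamond\leq C_0|\Lambda|^{p_0}e^{-\mu s}.\label{eq:boundary}
\end{equation}
Note that $\cB^\Lambda_{\leq s}$ acts outside $X$ whenever $X^{+s}\subseteq\Lambda$. Translation invariance is not assumed.

All families are supposed to be \emph{rapidly mixing}. This means that for some $\gamma>0$ every $\cL^\Lambda$ has a stationary state $\rho^\Lambda$ with
\begin{equation}
\|e^{t\cL^\Lambda}(\omega)-\rho^\Lambda\|_1\leq C_0|\Lambda|^{p_0}e^{-\gamma t}\label{eq:mixing}
\end{equation}
for all states $\omega$ and all $t\geq0$. We will consider three further properties, each understood to hold for all balls:
\begin{itemize}
\item[(P)] \emph{Purity:} $\rho^\Lambda$ is a pure state.
\item[(F)] \emph{Frustration freeness:} $\cM_Z(\rho^\Lambda)=0$ for all $Z\subseteq\Lambda$.
\item[(C)] \emph{Complete rapid mixing:} $\|e^{t\cL^\Lambda}-\rho^\Lambda\tr\|_\diamond\leq C_0|\Lambda|^{p_0}e^{-\gamma t}$.
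\end{itemize}
The first two are the alternative hypotheses of \cite{BCLMP}.

Eq.~\eqref{eq:boundary} allows strong and entirely non-local dynamics in an outer layer of logarithmic width, and we will stay away from this layer. A subset of $\Lambda$ is called \emph{$\kappa$-deep} if all its sites have depth at least $\kappa\log|\Lambda|$.

The letters $C,c,p,\kappa$ denote positive constants which depend only on $D,d,\mu,v,\gamma,C_0,p_0$ and may change from line to line. We write $\eps(n,r)$ for any bound of the form $Cn^pe^{-cr}$. Such bounds keep their form under square roots and under multiplication by polynomials in $n$ and $r$. The lengths $m,n,r,s$ are positive integers.

\subsection{Entropies and mutual information}

Fix a state on $\Lambda$ and let $S(X)$ be the von Neumann entropy of its marginal on $X$. As usual, $I(X:Y):=S(X)+S(Y)-S(XY)$ and $I(X:Y|B):=I(XB:Y)-I(B:Y)$. The Alicki--Fannes inequality \cite{AF} implies that for any two states, and regardless of the size of $Y$,
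\begin{equation}
|I(X:Y)_\rho-I(X:Y)_\sigma|\leq C|X|\,\|\rho-\sigma\|_1^{1/2}.\label{eq:AF}
\end{equation}

The quantity to be bounded is $J(X):=I(X:\Lambda\setminus X)$. It satisfies $J(X)=J(\Lambda\setminus X)$ and $0\leq J(X)\leq2|X|\log d$. For arbitrary $X,Y\subseteq\Lambda$ we have
\begin{align}
J(X\cup Y)+J(X\cap Y)&\leq J(X)+J(Y),\label{eq:sub}\\
J(X\setminus Y)+J(Y\setminus X)&\leq J(X)+J(Y).\label{eq:posi}
\end{align}
The first inequality is strong subadditivity \cite{LR}, applied to the two sets and to their complements. The second follows on replacing $Y$ by its complement. Together they give $J(X\triangle Y)\leq J(X)+J(Y)$ for the symmetric difference.

For disjoint $X,Y$ we define
\begin{equation}
\Delta(X:Y):=J(X)+J(Y)-J(XY)=I(X:Y)+I(X:Y|\Lambda\setminus XY).\label{eq:Delta}
\end{equation}
By Eq.~\eqref{eq:sub}, $\Delta$ is non-negative and increases with both arguments. Moreover,
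\begin{align}
\Delta(X:Y)&\leq\Delta(X:\Lambda\setminus X)=2J(X)\leq4|X|\log d,\label{eq:dim}\\
\Delta(XX':Y)&\leq\Delta(X:Y)+\Delta(X':XY),\label{eq:chain}
\end{align}
where the two sides of Eq.~\eqref{eq:chain} differ by exactly $\Delta(X:X')$.

\section{Stability of Fixed Points under Cuts}\label{sec:stab}

\subsection{A local perturbation bound}

The output of $\cM_Z$ is not only traceless. Its partial trace over $Z$ already vanishes. We can therefore attach a separate contraction coefficient to each term of the perturbation, and this coefficient is small if the term is far from the sites we look at. Part (a) below is a form of the dissipative Lieb--Robinson bound \cite{Poulin,NVZ}, and part (b) is essentially the localization lemma of \cite{BCLMP}. We include a common proof. Throughout, $t_r:=\mu r/(4v)$.

\begin{proposition}\label{prop:pert}
Let $U,W$ be non-empty subsets of a ball $\Lambda$. Let $\cL$ be the sum of a Lindbladian $\cK$ on $W$ and of some of the terms $\cM_Z$ with $Z\subseteq\Lambda$. Let $\cV$ be a sum of distinct terms $\cM_Z$ with $Z\subseteq\Lambda$, $Z\cap U\neq\emptyset$ and $\dist(Z,W)+\diam Z\geq r/2$. Then for $0\leq t\leq t_r$
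\begin{itemize}
\item[(a)] $\|\tr_{\Lambda\setminus W}\,e^{t\cL}\,\cV\|_\diamond\leq v|U|e^{-\mu r/4}$,
\item[(b)] $\|\cV\,e^{t\cL}(\omega)\|_1\leq v|U|e^{-\mu r/4}$ for every state $\omega$ such that $\cM_Z(\omega)=0$ for all $Z\subseteq\Lambda\setminus W$.
\end{itemize}
\end{proposition}

\begin{proof}
For $Z\subseteq\Lambda$ with $\cM_Z\neq0$ let $\tau_Z(t)\leq1$ be the norm in (a), respectively (b), with $\cM_Z/\|\cM_Z\|_\diamond$ in place of $\cV$.

Suppose that $Z\cap W=\emptyset$, and obtain $\cL_0$ from $\cL$ by deleting all terms which meet $Z$. Then $\cL_0$ acts outside $Z$. Hence $\tr_{\Lambda\setminus W}e^{t\cL_0}\cM_Z=0$ in case (a), and $\cM_Ze^{t\cL_0}(\omega)=0$ in case (b). We apply Eq.~\eqref{eq:duhamel} to the pair $(\cL,\cL_0)$ in the first case and to $(\cL_0,\cL)$ in the second. Both times we get
\[
\tau_Z(t)\leq\sum_{Z'\cap Z\neq\emptyset}\|\cM_{Z'}\|_\diamond\int_0^t\tau_{Z'}(u)\,{\rm d}u.
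\]
Let $w(Z):=\sum_{x\in Z}e^{-\mu\dist(x,W)}$. If $Z$ meets $W$, then $\tau_Z(t)\leq1\leq w(Z)$. For $x\in Z'$ we have $w(Z')\leq|Z'|e^{\mu\diam Z'}e^{-\mu\dist(x,W)}$, so Eq.~\eqref{eq:local} gives $\sum_{Z'\cap Z\neq\emptyset}\|\cM_{Z'}\|_\diamond w(Z')\leq v\,w(Z)$. Thus $f(t):=\max_Z\tau_Z(t)/w(Z)$ satisfies $f(t)\leq1+v\int_0^tf(u)\,{\rm d}u$. By Gr\"onwall's inequality $f(t)\leq e^{vt}\leq e^{\mu r/4}$.

Each term of $\cV$ has $w(Z)\leq|Z|e^{\mu\diam Z}e^{-\mu r/2}$. Summing $\|\cM_Z\|_\diamond\tau_Z(t)$ over these terms with Eq.~\eqref{eq:local} proves both claims.
\end{proof}

The first application shows that cutting the lattice around a region is almost invisible away from the cut.

\begin{lemma}\label{lem:cut}
For a finite set $X\neq\emptyset$ let $U:=X^{+r/2}$ and $\Phi:=\tr_{U\setminus X}e^{t_r\cM^U}$. For every ball $\Lambda\supseteq X^{+(r+s)}$ there is a channel $\Psi$ from $\Lambda\setminus U$ to $Y:=\Lambda\setminus X^{+r}$ such that
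\[
\big\|\tr_{\Lambda\setminus XY}\,e^{t_r\cL^\Lambda}-\Phi\otimes\Psi\big\|_\diamond\leq\eps(|X|,r)+\eps(|\Lambda|,s).
\]
\end{lemma}

\begin{proof}
Since $t_r\leq C|\Lambda|$, replacing $\cL^\Lambda$ by $\cL:=\cM^\Lambda+\cB^\Lambda_{\leq s}$ costs $\eps(|\Lambda|,s)$. The remaining boundary terms act on $Y$. Let $\cV$ be the sum of the terms of $\cM^\Lambda$ which meet both $U$ and $\Lambda\setminus U$. Each of them contains a site at distance more than $r/2$ from $X$ and a site at distance more than $r/2$ from $Y$. So Prop.~\ref{prop:pert}(a) applies with $W=XY$. By Eq.~\eqref{eq:duhamel}, replacing $\cL$ by $\cL-\cV$ under the partial trace costs $t_rv|U|e^{-\mu r/4}\leq\eps(|X|,r)$. Finally, $\cL-\cV$ is the sum of $\cM^U$ and a Lindbladian on $\Lambda\setminus U$.
\end{proof}

If we apply the lemma with $s=r$ to the maximally mixed state and use Eq.~\eqref{eq:mixing}, we find
\begin{equation}
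\|\rho^\Lambda_{XY}-\Phi(\pi_U)\otimes\Psi(\pi_{\Lambda\setminus U})\|_1\leq\eps(|\Lambda|,r)\qquad\mbox{if }X^{+2r}\subseteq\Lambda.\label{eq:product}
\end{equation}

\subsection{Bounds independent of the system size}

Eq.~\eqref{eq:product} is only useful if $\Lambda$ is not too large. Following an idea of \cite{BCLMP}, we pass from a small ball to a large one by a channel which leaves the centre untouched.

\begin{lemma}\label{lem:grow}
Assume (P) or (F). Let $\emptyset\neq U\subseteq\{x\}^{+n}$ and $\Lambda_0:=\{x\}^{+3n}$. For every ball $\Lambda\supseteq U^{+2s}$ with $|\Lambda|\geq n$ there is a channel $\Gamma$ from $\Lambda_0\setminus U$ to $\Lambda\setminus U$ such that
\[
\|(\id_U\otimes\Gamma)(\rho^{\Lambda_0})-\rho^\Lambda\|_1\leq\eps(1,n)+\eps(|\Lambda|,s).
\]
\end{lemma}

\begin{proof}
We first show that for any two balls $\Lambda',\Lambda''\supseteq U^{+2m}$ a channel acting outside $U$ maps $\rho^{\Lambda'}$ to $\rho^{\Lambda''}$ up to an error $\eps(|\Lambda'|+|\Lambda''|,m)$.

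Assume (P). The channel $\Phi$ in Eq.~\eqref{eq:product} does not depend on the ball. Hence the marginals of $\rho^{\Lambda'}$ and $\rho^{\Lambda''}$ on $U$ differ by some $\eta\leq\eps(|\Lambda'|+|\Lambda''|,m)$ in trace norm. The two states purify these marginals. By Uhlmann's theorem \cite{Uhlmann}, a channel on the purifying system maps the first to within $2\sqrt\eta$ of the second.

Assume (F). Let $W:=\Lambda''\setminus U^{+m}$ and $\omega:=\rho^{\Lambda'}_{U^{+m}}\otimes\pi_W$, so that $\cM_Z(\omega)=0$ for $Z\subseteq U^{+m}$. Put $\cL:=\cM^{\Lambda''}+\cB^{\Lambda''}_{\leq m}$. By Eqs.~\eqref{eq:boundary} and \eqref{eq:mixing}, $e^{t_m\cL}(\omega)$ is within $\eps(|\Lambda''|,m)$ of $\rho^{\Lambda''}$. Let $\cV$ be the sum of the terms of $\cM^{\Lambda''}$ which meet $U$. Eq.~\eqref{eq:duhamel} for the pair $(\cL-\cV,\cL)$ and Prop.~\ref{prop:pert}(b) show that $e^{t_m(\cL-\cV)}(\omega)$ is within $\eps(|U|,m)$ of $e^{t_m\cL}(\omega)$. The former state is obtained from $\rho^{\Lambda'}$ without acting on $U$.

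Now let $\Lambda_k:=\{x\}^{+3\cdot2^kn}$. We pass from $\Lambda_k$ to $\Lambda_{k+1}$ with $m=2^kn$, and the errors sum to $\eps(1,n)$. We stop at the first $k\geq0$ with $2^kn\geq s$. Then $2^kn\leq\max\{n,2s\}\leq|\Lambda|$, so a last step from $\Lambda_k$ to $\Lambda$ with $m=s$ costs $\eps(|\Lambda|,s)$.
\end{proof}

The next statement contains everything we will need to know about the dynamics.

\begin{proposition}\label{prop:dec}
Assume (P), (F) or (C). There are constants $C,c,p,\kappa$ such that the following holds in the state $\rho^\Lambda$ of every ball $\Lambda$. If $X\neq\emptyset$, if $X^{+r}$ is a $\kappa$-deep subset of $\Lambda$ and $Y:=\Lambda\setminus X^{+r}$, then
\begin{equation}
I(X:Y)\leq C(1+\diam X)^pe^{-cr}+1/|\Lambda|.\label{eq:decI}
\end{equation}
Under (P) or (F) we have in addition
\begin{equation}
\Delta(X:Y)\leq C(1+\diam X)^pe^{-cr}+1/|\Lambda|.\label{eq:decD}
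\end{equation}
\end{proposition}

\begin{proof}
Take $\kappa\geq4$ and $s:=\lceil\frac\kappa4\log|\Lambda|\rceil$, so that $X^{+(r+2s)}\subseteq\Lambda$. Let $\delta$ stand for any bound of the form $\eps(1+\diam X,r)+\eps(|\Lambda|,s)$, with constants independent of $\kappa$. It suffices to bound the left hand sides by $\delta$, since the second summand is at most $1/|\Lambda|$ once $\kappa$ is large. Note that $|X^{+r}|\sqrt\delta$ is again of the form $\delta$. Fix $x\in X$ and put $n:=\diam X+r$ and $\Lambda_0:=\{x\}^{+3n}$. Then $X^{+3r}\subseteq\Lambda_0$, $n\leq|\Lambda|$ and $\eps(|\Lambda_0|,r)\leq\delta$.

In view of Eq.~\eqref{eq:AF}, Eq.~\eqref{eq:decI} follows if $\rho^\Lambda_{XY}$ is within $\delta$ of a product state. Under (P) or (F) this is true for $\Lambda_0$ by Eq.~\eqref{eq:product}. Lemma~\ref{lem:grow} with $U=X^{+r}$ carries it over to $\Lambda$.

Under (C) we apply Lemma~\ref{lem:cut} twice. For the ball $\Lambda_0$, with $r$ in place of $s$ and with everything but $X$ traced out, it gives together with (C)
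\begin{equation}
\|\Phi-\rho_X^{\Lambda_0}\tr\|_\diamond\leq\delta.\label{eq:forget}
\end{equation}
For the ball $\Lambda$ it shows, by stationarity, that $\rho^\Lambda_{XY}$ is within $\delta$ of $(\Phi\otimes\Psi)(\rho^\Lambda)$. By Eq.~\eqref{eq:forget} this is within $\delta$ of a product state.

By Eq.~\eqref{eq:Delta} it remains to bound $I(X:Y|B)$, where $U:=X^{+r}$ and $B:=U\setminus X$. For a pure state this equals $I(X:Y)$, so assume (F). Let $\cN$ be the channel which replaces the state of $X$ by $\pi_X$. We claim that $\cR:=e^{t_r\cM^U}\cN$ nearly preserves $\rho:=\rho^{\Lambda_0}$. With $\omega_u:=e^{u\cM^U}\cN(\rho)$, Eqs.~\eqref{eq:duhamel} and \eqref{eq:mixing} give
\[
\|\cR(\rho)-\rho\|_1\leq\delta+\int_0^{t_r}\Big(\|(\cM^{\Lambda_0}-\cM^U)(\omega_u)\|_1+\|\cB(\omega_u)\|_1\Big){\rm d}u,
\]
where $\cB$ is the sum of all boundary terms of $\Lambda_0$. We have $\cM_Z\cN(\rho)=0$ for $Z\subseteq\Lambda_0\setminus X$. Prop.~\ref{prop:pert}(b) with $W=X$ therefore bounds the first norm by $v|\Lambda_0|e^{-\mu r/4}$. For the second norm, stationarity and (F) imply $\cB(\rho)=0$. Since $\cB_{\leq r}$ acts outside $U$,
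\[
\cB_{\leq r}(\omega_u)=e^{u\cM^U}\cN\cB_{\leq r}(\rho)=-e^{u\cM^U}\cN\cB_{>r}(\rho),
\]
so that $\|\cB(\omega_u)\|_1\leq2\|\cB_{>r}\|_\diamond\leq\eps(|\Lambda_0|,r)$. Hence $\|\cR(\rho)-\rho\|_1\leq\delta$.

The channel $\cR$ acts on $U$ and thus commutes with the channel of Lemma~\ref{lem:grow}. Consequently $\|\cR(\rho^\Lambda)-\rho^\Lambda\|_1\leq\delta$ as well. As $\cR$ discards its input on $X$, data processing and Eq.~\eqref{eq:AF} yield
\[
I(B:Y)_{\rho^\Lambda}\geq I(XB:Y)_{\cR(\rho^\Lambda)}\geq I(XB:Y)_{\rho^\Lambda}-\delta.\qedhere
\]
\end{proof}

\section{Area Laws}\label{sec:area}

\subsection{The main inequality}

Eq.~\eqref{eq:decI} decouples a region $A$ from its surroundings at the price of a buffer of width $\log|A|$, and the volume of this buffer is the logarithmic correction. We will instead remove a buffer of constant width and then trade it for wider and wider ones inside $A$. The following inequality exchanges a buffer $G$ for an adjacent buffer $P$. Its error term involves no volume, only the correlations between $P$ and distant sites.

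\begin{proposition}\label{prop:main}
For every state and every partition of $\Lambda$ into five sets $L,G,P,H,R$,
\[
\Delta(L:PHR)\leq\Delta(LG:HR)+\Delta(P:LR).
\]
\end{proposition}

\begin{proof}
Since $J$ is invariant under complements,
\begin{align*}
\Delta(L:PHR)&=J(L)+J(LG)-J(G),\\
\Delta(LG:HR)&=J(LG)+J(HR)-J(P),\\
\Delta(P:LR)&=J(P)+J(LR)-J(GH).
\end{align*}
The right hand side of the claim thus exceeds the left hand side by
\[
\big[J(G)+J(H)-J(GH)\big]+\big[J(HR)+J(LR)-J(H)-J(L)\big].
\]
The brackets are non-negative by Eqs.~\eqref{eq:sub} and \eqref{eq:posi}.
\end{proof}

\subsection{Pure fixed points and frustration free generators}

\begin{theorem}\label{thm:strict}
Consider a rapidly mixing uniform family on $\Z^D$ which satisfies (P) or (F). There is a constant $\kappa$ such that for every ball $\Lambda$ and every $\kappa$-deep set $A\subseteq\Lambda$
\[
I(A:\Lambda\setminus A)_{\rho^\Lambda}\leq\kappa\,|\partial A|.
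\]
In particular, under (P) the entanglement entropy satisfies $S(A)\leq\kappa|\partial A|/2$.
\end{theorem}

\begin{proof}
The buffers will be thin shells of huge diameter, for which Eq.~\eqref{eq:decD} is void. We therefore first convert it into a bound per site. We claim that whenever $P^{+r}\subseteq A$,
\begin{equation}
\Delta(P:\Lambda\setminus P^{+r})\leq|P|\Big(\frac{C}{r^{D+1}}+\frac1{|\Lambda|}\Big).\label{eq:persite}
\end{equation}
To see this we divide $P$ into cells separated by corridors, a device familiar from \cite{BK}. Let $m:=r^{D+2}$. For $a\in\{0,\ldots,m-1\}$ let $T$ be the set of $x\in P$ such that $(x_i-a)\bmod m<r$ for some coordinate $i$. By averaging we can choose $a$ so that $|T|\leq D|P|r/m$. Group the other sites of $P$ according to the vector with entries $\lfloor(x_i-a)/m\rfloor$. This gives at most $|P|$ non-empty cells $X_j$, of diameter at most $Dm$ and at distance more than $r$ from each other.

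We now add the cells one by one in Eq.~\eqref{eq:chain}, and $T$ last. By monotonicity of $\Delta$ and Eq.~\eqref{eq:dim},
\[
\Delta(P:\Lambda\setminus P^{+r})\leq\sum_j\Delta(X_j:\Lambda\setminus X_j^{+r})+4|T|\log d.
\]
Eq.~\eqref{eq:decD} bounds each summand by $C(1+Dm)^pe^{-cr}+1/|\Lambda|$. Since $m$ is a power of $r$, this proves Eq.~\eqref{eq:persite}.

Next, let $A\neq\emptyset$ and $h(x):=\dist(x,\Z^D\setminus A)$ for $x\in\Lambda$. Every site with $0<h\leq4r$ lies within distance $4r$ of an edge in $\partial A$, so
\begin{equation}
|\{0<h\leq4r\}|\leq Cr^D|\partial A|.\label{eq:volume}
\end{equation}
Define $\beta(r):=\Delta(\{h\leq r\}:\{h>2r\})$ and apply Prop.~\ref{prop:main} to
\[
L=\{h\leq r\},\quad G=\{r<h\leq2r\},\quad P_r=\{2r<h\leq4r\},\quad H=\{4r<h\leq5r\},\quad R=\{h>5r\}.
\]
As $h$ changes by at most one along an edge, $P_r^{+r}\subseteq GP_rH\subseteq A$. Eqs.~\eqref{eq:persite} and \eqref{eq:volume} then give
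\[
\beta(r)\leq\beta(2r)+\Delta(P_r:LR)\leq\beta(2r)+\frac{C|\partial A|}{r}+\frac{|P_r|}{|\Lambda|}.
\]
We sum over $r=1,2,4,\ldots$. The sets $P_r$ are disjoint, and $\beta(r)=0$ for large $r$ because $\{h>2r\}$ is empty. Hence $\beta(1)\leq C|\partial A|+1$. Finally, Eqs.~\eqref{eq:dim}, \eqref{eq:chain} and \eqref{eq:volume} show that
\[
2J(A)=\Delta(\{h=0\}:\{h>0\})\leq\Delta(\{h=0\}:\{h>2\})+C|\partial A|\leq\beta(1)+C|\partial A|.\qedhere
\]
\end{proof}

\subsection{General generators}

Without (P) or (F) we have no control over conditional mutual information and have to work with Eq.~\eqref{eq:decI} alone. We then keep the logarithmic buffer. However, we cut it into cubes and bound these by the area law on a smaller scale, rather than by their volume.

\begin{theorem}\label{thm:star}
Consider a uniform family on $\Z^D$ which satisfies (C). There are constants $\kappa$ and $b$, the latter depending only on $D$, such that for every ball $\Lambda$ and every non-empty $\kappa$-deep set $A\subseteq\Lambda$
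\[
I(A:\Lambda\setminus A)_{\rho^\Lambda}\leq\kappa\,b^{\log^*|A|}\,|\partial A|.
\]
\end{theorem}

\begin{remark}
(i) The factor $b^{\log^*|A|}$ grows more slowly than $\log\log\cdots\log|A|$ with any fixed number of logarithms.

(ii) The proof of Eq.~\eqref{eq:decI} applies word for word to classical processes, with probability vectors in place of density matrices. There the $1\to1$ norm is unchanged by ancillas, so (C) is the same as Eq.~\eqref{eq:mixing}. For classical processes, reversible or not, the theorem thus requires nothing beyond rapid mixing.

(iii) By Pinsker's inequality, (C) follows from a complete modified logarithmic Sobolev inequality \cite{GR} with a uniform constant, if $\log\|(\rho^\Lambda)^{-1}\|$ is polynomially bounded in $|\Lambda|$.

(iv) The proofs of Thms.~\ref{thm:strict} and \ref{thm:star} use only Eq.~\eqref{eq:decD} and Eq.~\eqref{eq:decI}, respectively. They apply to any states with these properties, whatever their origin.
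\end{remark}

\begin{proof}[Proof of Thm.~\ref{thm:star}]
For $r$ a power of two, an \emph{$r$-cube} is a set $rz+\{0,\ldots,r-1\}^D$ with $z\in\Z^D$. With the constants of Eq.~\eqref{eq:decI}, let $r(\ell)$ be the least power of two such that $C(1+\ell+2Dr)^pe^{-cr}\leq1$. This is a non-decreasing function of $\ell$, and for some constant $a\geq1$ we have $Dr(\ell)\leq a\log\ell$ for all $\ell\geq2$.

The core of the proof is the following reduction. Let $X\neq\emptyset$ have diameter at most $\ell$, let $r=r(\ell)$, and suppose that the $r$-cubes meeting $X$ are deep enough for Prop.~\ref{prop:dec}. Then there are sets $X_i$, each contained in one of these cubes, such that
\begin{equation}
J(X)\leq2+\sum_iJ(X_i)\qquad\mbox{and}\qquad\sum_i|\partial X_i|\leq b\,|\partial X|.\label{eq:reduction}
\end{equation}

To prove this, let $X'$ be the union of the $r$-cubes $Q$ with $|X\cap Q|>|Q|/2$, and put $X_Q:=(X\triangle X')\cap Q$. Then $|X_Q|\leq r^D/2$ and
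\begin{equation}
J(X)\leq J(X')+\sum_QJ(X_Q).\label{eq:round}
\end{equation}
Inside $Q$ the boundaries of $X$ and $X_Q$ consist of the same edges. Call their number $e_Q$. Join each site of $X_Q$ to each site of $Q\setminus X_Q$ by the path which adjusts the coordinates in order. Every such path uses one of the $e_Q$ edges, and an edge lies on at most $r^{D+1}/2$ paths. Therefore $|X_Q|\leq re_Q$.

An axis-parallel line of $Q$ which meets $X_Q$ either contains one of the $e_Q$ edges or lies entirely in $X_Q$. So there are at most $e_Q+D|X_Q|/r\leq(D+1)e_Q$ such lines. Each of them accounts for at most two edges of $\partial X_Q$ which leave $Q$. Since $\sum_Qe_Q\leq|\partial X|$, we obtain
\[
\sum_Q|\partial X_Q|\leq(2D+3)|\partial X|\qquad\mbox{and}\qquad|\partial X'|\leq|\partial X|+\sum_Q|\partial X_Q|\leq(2D+4)|\partial X|.
\]

Now call the $3^D$ cubes centred at a given cube its \emph{block}. Let $X''$ be the union of the cubes whose block lies in $X'$, and put $B:=X'\setminus X''$ and $Y:=\Lambda\setminus X'$. Then $(X'')^{+r}\subseteq X'$, and $X''$ is empty or has diameter at most $\ell+2Dr$. By Eq.~\eqref{eq:decI} and the choice of $r$,
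\begin{equation}
J(X')=I(X'':Y)+I(B:Y|X'')\leq2+J(B)\leq2+\sum_{Q\subseteq B}J(Q).\label{eq:shell}
\end{equation}
The block of a cube in $B$ contains two cubes with a common face, of which exactly one lies in $X'$. Each such pair contributes $r^{D-1}$ edges to $\partial X'$ and belongs to at most $3^D$ blocks. As $|\partial Q|=2Dr^{D-1}$, it follows that $\sum_{Q\subseteq B}|\partial Q|\leq2D\,3^D|\partial X'|$. Eqs.~\eqref{eq:round} and \eqref{eq:shell} thus prove Eq.~\eqref{eq:reduction} with $b:=2D+3+2D\,3^D(2D+4)$.

It remains to iterate. Let $y_0:=|A|$ and $y_{k+1}:=\log y_k$, and let $n\leq\log^*|A|$ be the first index with $y_n<2a$. Generation zero consists of the connected components of $A$, whose boundaries partition $\partial A$. For $k<n$, generation $k+1$ consists of the non-empty sets obtained by applying the reduction with $\ell=2ay_k$ to the sets of generation $k$. This is consistent, since the new sets have diameter at most $a\log(2ay_k)\leq2ay_{k+1}$. The cubes of successive generations are nested. They therefore stay within distance $2a\log|A|$ of $A$ and are deep enough if $\kappa$ is large.

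Let $j_k$ be the largest ratio $J(X)/|\partial X|$ in generation $k$. Since $|\partial X|\geq2$, Eq.~\eqref{eq:reduction} gives $j_k\leq1+bj_{k+1}$. The sets of generation $n$ have diameter at most $4a^2$, so $j_n\leq C$. Hence $J(A)\leq j_0|\partial A|\leq Cb^n|\partial A|$.
\end{proof}

\subsection{A lower bound in discrete time}

One might suspect that the iterated logarithm is again an artefact. The following example shows that it cannot be removed using only Eq.~\eqref{eq:decI}, or by any argument which also covers discrete time.

\begin{theorem}\label{thm:example}
There is a probabilistic cellular automaton on $\{0,1\}^{\Z^2}$, with site-dependent rules and noise of finite range, with the following properties. Its restriction $\cT_\Lambda$ to any ball satisfies $\cT_\Lambda^n=\rho^\Lambda\tr$ for all $n\geq1+\log(1+\diam\Lambda)$, and the states $\rho^\Lambda$ satisfy Eq.~\eqref{eq:decI}. There are arbitrarily large squares $A$ such that in all sufficiently large balls around $A$
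\[
I(A:\Lambda\setminus A)_{\rho^\Lambda}\geq\tfrac18\big(\log^*|A|-4\big)\,|\partial A|.
\]
\end{theorem}

\begin{proof}
The chain creates shared random bits at a vertical cut and hides them in the parities of long intervals, which then drift away from the cut.

Label the rows by $y\in\Z$ and the columns by $i\in\Z\setminus\{0\}$, so that $-1$ and $1$ are adjacent. Define powers of two by $q_1:=2$, $N_k:=2^{q_k}$ and $q_{k+1}:=4N_k$. The \emph{age} of level $k$ in row $y$ is $a_k(y):=y\bmod q_k$. The level is \emph{active} in this row if $a_{k+1}(y)\geq2N_k$. An active level occupies the two \emph{wires}
\[
W_k^\pm(y):=\{(i,y):a_k(y)<\pm i\leq a_k(y)+N_k\}.
\]
If $k<j$ are both active, then $a_k(y)+N_k<2N_k\leq a_{k+1}(y)\leq a_j(y)$. So the wires in a row are disjoint, and different active levels have different ages. Since $q_k$ divides $2N_k$, an active level of positive age is also active in row $y-1$. In this case we call $W_k^\pm(y-1)$ the \emph{predecessor} of $W_k^\pm(y)$.

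One step of the chain does the following, where all random bits are fresh, fair and independent, and addition is modulo two.
\begin{enumerate}
\item Every wire of positive age receives the old content of its predecessor, shifted outwards by one column. Every wire of age zero is set to zero. Every other site receives a random bit.
\item For each edge inside a wire, one random bit is added to both ends. In a row with wires of age zero the same is done for the \emph{central} edge between the columns $-1$ and $1$.
\end{enumerate}
To obtain $\cT_\Lambda$ we apply this rule to the sites of $\Lambda$ and read the old values outside $\Lambda$ as zero.

Let $\emptyset\neq F\subseteq\Lambda$. The parity of $F$ after a step equals the parity of some set $F'$ before the step plus a sum of distinct fresh bits. If this sum is non-empty, the parity is uniformly distributed whatever the earlier configuration was. If it is empty, $F$ is a union of complete wires, and $F'$ is contained in the union of their predecessors.

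A wire of level $k$ inside $F$ has age less than $q_k=\log N_k\leq\log(1+\diam F)$. Trace the parity of $F$ back through $n\geq1+\log(1+\diam F)$ steps. Either we meet a fresh bit, or the ages decrease at every step and we reach the empty set. In both cases the law of the parity does not depend on the initial configuration. The laws of all parities determine a distribution. So the marginal on any set $X$ is independent of the initial configuration after $n=\lceil1+\log(1+\diam X)\rceil$ steps, and $X=\Lambda$ gives the mixing bound.

Given the initial configuration, sites at distance more than $4n+1$ depend on disjoint sets of random bits. Hence $I(X:\Lambda\setminus X^{+r})=0$ in the stationary state for $r\geq4n+1$. Together with the trivial bound $|X|$ for smaller $r$, this gives Eq.~\eqref{eq:decI}.

Finally, fix $K\geq1$, put $M:=q_{K+1}$ and $A:=\{1,\ldots,M\}\times\{0,\ldots,M-1\}$, and let $\Lambda$ contain $A$ and its mirror image under $i\mapsto-i$. Suppose that a level $k\leq K$ is active in a row $0\leq y<M$. At any large time $t$, the parities of $W^+_k(y)\subseteq A$ and of $W_k^-(y)\subseteq\Lambda\setminus A$ both equal the central bit drawn in row $y-a_k(y)$ at time $t-a_k(y)$. Different pairs $(k,y)$ give different bits, and each level is active in half of the rows. Thus $A$ and $\Lambda\setminus A$ share $KM/2=K|\partial A|/8$ independent fair bits. From $\log|A|\leq q_{K+1}+3$, $\log(q_{k+1}+3)\leq q_k+3$ and $\log^*(q_1+3)=3$ we get $\log^*|A|\leq K+4$.
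\end{proof}

\section{Outlook}

The logarithmic correction to the area law of \cite{BCLMP} can be removed in both cases treated there. For general generators we needed rapid mixing in the diamond norm. This assumption enters only through Eq.~\eqref{eq:forget}. The trace norm version of that estimate does not suffice for our argument, since a channel may send every state close to a fixed output and still preserve correlations with an ancilla \cite{HLSW}. Whether local dynamics can sustain this effect far beyond its mixing time is open. If it cannot, the conjecture of \cite{BCLMP} follows in its original form.

The chain of Thm.~\ref{thm:example} relies on synchronous updates and on a hierarchical arrangement of the rules. We do not know whether an unbounded correction can occur in continuous time or under translation invariance. It also remains to close the gap between the lower bound $\log^*|A|$ and the upper bound $b^{\log^*|A|}$.

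\end{document}
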